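\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Failure of the inviscid limit]{On the failure of the inviscid limit for the non-homogeneous Navier-Stokes system with no-slip or strong friction boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vanishing viscosity limit can fail for the non-homogeneous incompressible Navier-Stokes system with no-slip boundary conditions, even when the wall is flat and the Euler solution is a uniform stream of constant density. In a three-dimensional periodic channel we construct smooth solutions that lose momentum and energy at the wall at a rate independent of the viscosity $\nu$. Their initial velocities converge in the energy norm, their forces vanish in the dual norm, and their initial densities converge in $L^p$, for any given $2\le p<3$. The densities are uniformly bounded from below, but not from above. The construction also applies to Navier friction conditions with coefficient $\alpha$. For this class of data, the inviscid limit holds if and only if $\nu\alpha\to0$.
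\end{abstract}
\maketitle

\section{Introduction}

We consider a viscous incompressible fluid of variable density in the channel $\Omega=\T^2\times(0,1)$, where $\T=\R/\mathbb{Z}$. Its density $\rho$, velocity $u$ and pressure $\pi$ satisfy
\begin{equation}\label{NS}
\left\{
\begin{array}{rl}
\partial_t(\rho u)+\dv(\rho u\otimes u)-\nu\Delta u+\nabla\pi=\rho f & \mbox{in } Q,\\
\dv u=0 & \mbox{in } Q,\\
\partial_t\rho+\dv(\rho u)=0 & \mbox{in } Q,
\end{array}\right.
\end{equation}
with $Q=\Omega\times(0,T)$, viscosity $\nu>0$ and force per unit mass $f$. On $\Sigma=\partial\Omega\times(0,T)$ and at the initial time we impose
\begin{equation}\label{BC}
\left\{
\begin{array}{rl}
u\cdot n=0,\quad [D(u)n+\alpha u]_{tan}=0 & \mbox{on }\Sigma,\\
\rho(0)=\rho_0,\quad u(0)=u_0 & \mbox{in }\Omega.
\end{array}\right.
\end{equation}
Here $n$ is the outer normal and $D(u)$ is the symmetric gradient. The friction coefficient $\alpha=\alpha_\nu\in[0,\infty]$ may depend on the viscosity, and $\alpha=\infty$ stands for the no-slip condition $u=0$ on $\Sigma$.

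The question we study is whether convergence of the data forces the solutions to converge, as $\nu\to0$, to a given smooth solution of the Euler system
\begin{equation}\label{E}
\left\{
\begin{array}{rl}
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\pi=\rho f & \mbox{in } Q,\\
\dv u=0,\quad \partial_t\rho+\dv(\rho u)=0 & \mbox{in } Q,\\
u\cdot n=0&\mbox{on }\Sigma.
\end{array}\right.
\end{equation}

For a homogeneous fluid and a fixed finite $\alpha$ the answer is positive \cite{CMR,IP,MR}. It remains positive when $\nu\alpha_\nu\to0$, see \cite{Paddick,WWX}. Ferreira, Planas and Villamizar-Roa \cite{FPV} proved the corresponding result for variable density and fixed $\alpha$. Their estimate involves the distance between the initial velocities in the energy norm, between the initial densities in $L^2$, and between the forces in $L^1(0,T;L^{2p/(p-1)})$, where $p$ is the integrability exponent of the density.

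The no-slip case is a long-standing problem. For constant density, Kato \cite{Kato} considered initial velocities converging in $L^2$ and forces converging in $L^1(0,T;L^2)$. He showed that the limit holds exactly when the dissipation in a layer of width comparable to $\nu$ tends to zero. Convergence is known for analytic data \cite{SC}, and in the half-plane for vorticity supported away from the wall \cite{Maekawa}. The Prandtl expansion can be unstable in $L^\infty$ \cite{GN}, but this does not contradict convergence in $L^2$. Weak Euler solutions can separate from a smooth one at the wall \cite{BSW}, and Vasseur and Yang \cite{VY} bounded the amount of such separation in inviscid limits. The anomalous dissipation found by Bru\`e and De Lellis \cite{BDL} is of a different kind, since it occurs without a boundary when the Euler solution becomes singular.

For variable density, Schr\"oder and Wiedemann \cite{SW} extended Kato's criterion to densities bounded above and below. They note that no rigorous violation of the criterion is known, for either homogeneous or non-homogeneous fluids.

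Our main result, Theorem \ref{main}, is a counterexample for the non-homogeneous system. The Euler solution is $\rho\equiv1$, $u\equiv e_1$, $f\equiv0$. We construct smooth no-slip solutions whose data converge in the three norms just mentioned, for any given $2\le p<3$, and for which the drag on the wall equals a constant $\tau>0$. They do not converge to $e_1$, even weakly, at any positive time. To our knowledge, this is the first failure of the no-slip inviscid limit toward a smooth Euler flow along a smooth wall, under perturbations that vanish in the energy norm and its dual. The construction works whenever $\nu\alpha_\nu$ stays away from zero. It therefore shows that the condition $\nu\alpha_\nu\to0$ is sharp for this class of data (Corollary \ref{threshold}).

Our densities are smooth and not smaller than one, but their maximum tends to infinity, and our forces are small but not zero. We do not settle the problem for uniformly bounded densities, in particular for homogeneous fluids, or for $p\ge3$, or without forces.

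The solutions have two parts. Next to the wall, a hierarchy of thin steady rolls carries streamwise momentum down to the distance $\nu$. Such hierarchies come from the theory of optimal heat transport \cite{Busse,DT}, and the streamwise velocity is a passive scalar, as in \cite{BDL}. The transport depends only on the mass flux of the rolls. The density may be chosen freely in each roll, as in Yih's transformation \cite{Yih}. Heavy rolls can turn slowly, and densities slightly larger than $z^{-1/3}$ at height $z$ make the force that drives them negligible.

Away from the wall the density is one, and the momentum is carried by oscillations that draw their energy from the stream. Their averaged description is a subsolution in the spirit of \cite{BSW}. We maintain the oscillations with a small force by rearranging them many times. This uses a version of a principle of Shnirelman \cite{Shn}: an ideal flow can be steered by arbitrarily small forces to other flows with the same energy and momentum. We prove the version we need by means of Kelvin-Orr waves \cite{Orr}.

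The paper is organized in the following way. Section \ref{s2} contains the statements and the short proof of convergence for weak friction. The wall layer is built in Section \ref{s3}, and the control result is proved in Section \ref{s4}. In Section \ref{s5} we combine them and prove Theorem \ref{main}.

Throughout the paper, $2\le p<3$ and $q=2p/(p-1)$ are fixed, and $\|\cdot\|_r$ is the $L^r$ norm in the space variables. By H\"older's inequality,
\begin{equation}\label{holder}
\|\sqrt\rho f\|_2\le\|\rho\|_p^{1/2}\|f\|_q.
\end{equation}
Points of $\Omega$ are written $x=(x_1,y,z)$. A cutoff is a smooth function with values in $[0,1]$.

\section{Vanishing viscosity limit}\label{s2}

Weak solutions with finite energy are understood as in \cite[Definition 2.1]{FPV}. They satisfy the continuity equation, the momentum equation tested with solenoidal fields tangent to the boundary, and the energy inequality. If $\alpha=\infty$, the velocity and the test fields vanish on $\partial\Omega$.

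\begin{definition}\label{conv}
Let $(\rho,u,\pi)\in C^1(\overline Q)$ solve \eqref{E} with $\rho>0$. A family $(\rho^\nu,u^\nu)$ of weak solutions of \eqref{NS}-\eqref{BC} with finite energy and forces $f^\nu$ has convergent data if each $\rho_0^\nu$ is bounded, $\rho^\nu_0\ge\rho_*$ for some $\rho_*>0$ independent of $\nu$, and
\begin{equation}\label{dnu}
\mathbf d_\nu:=\|\rho_0^\nu-\rho(0)\|_p+\big\|\sqrt{\rho_0^\nu}\,(u_0^\nu-u(0))\big\|_2+\int_0^T\|f^\nu-f\|_q\,dt\longrightarrow0\quad\mbox{as }\nu\to0.
\end{equation}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $T>0$ and $2\le p<3$. Let $\alpha_\nu\in(0,\infty]$ satisfy $\nu\alpha_\nu\ge\beta$ for some $\beta>0$. There exist $\tau=\tau(p,\beta,T)>0$ and, for all small $\nu>0$, solutions $(\rho^\nu,u^\nu,\pi^\nu,f^\nu)\in C^\infty(\overline Q)$ of \eqref{NS}-\eqref{BC} with the following properties.
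\begin{enumerate}
\item[i)] We have $1\le\rho^\nu\le\nu^{-1/p}$ and, as $\nu\to0$,
\[
\|\rho_0^\nu-1\|_p+\big\|\sqrt{\rho_0^\nu}\,(u_0^\nu-e_1)\big\|_2+\int_0^T\|f^\nu\|_{\frac{2p}{p-1}}\,dt\longrightarrow0.
\]
\item[ii)] Uniformly for $t\in[0,T]$,
\[
\int_\Omega u^\nu(t)\cdot e_1\,dx\longrightarrow1-\tau t.
\]
In particular, for $t>0$ no subsequence of $u^\nu(t)$ converges weakly to the Euler solution $e_1$.
\item[iii)] For every $t\in[0,T]$,
\[
\nu\int_0^t\int_{\{z<\nu\}}|\nabla u^\nu|^2\ge\frac{\tau^2t}{16}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The excess mass $\int_\Omega(\rho^\nu-1)$ tends to zero, and $\rho_0^\nu=1$ outside a layer of vanishing thickness. By \eqref{holder}, the total impulse and the total work of the force also tend to zero. Thus the momentum $\tau t$ is taken from the fluid of density one, and it is removed by viscous friction at the wall.
\end{remark}

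For weak friction, convergent data give convergent solutions. This follows from the argument of \cite{FPV}, once one tracks $\alpha$ and observes that a uniform upper bound for the density is not needed.

\begin{proposition}\label{positive}
For a family with convergent data and $\alpha_\nu<\infty$, there is $C$ such that, for all small $\nu$,
\[
\operatorname*{ess\,sup}_{0<t<T}\big(\|\sqrt{\rho^\nu}(u^\nu-u)\|_2+\|\rho^\nu-\rho\|_2\big)\le C\big(\mathbf d_\nu+\sqrt{\nu(1+\alpha_\nu)}\big).
\]
\end{proposition}

\begin{proof}
By \cite{DL}, the lower bound and the Lebesgue norms of $\rho^\nu$ are conserved. Put $w=u^\nu-u$, $\sigma=\rho^\nu-\rho$ and $\mathcal E=\frac12\|\sqrt{\rho^\nu}w\|_2^2+\frac12\|\sigma\|_2^2$. Test the momentum equation with $u$, and the continuity equation with $|u|^2/2$ and with $\rho$. Combining these identities with \eqref{E} and the energy inequality, we get
\begin{multline*}
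\mathcal E(t)+2\nu\int_0^t\!\!\int_\Omega D(u^\nu):D(w)+2\nu\alpha_\nu\int_0^t\!\!\int_{\partial\Omega}u^\nu\cdot w\\
\le\mathcal E(0)+\int_0^t\!\!\int_\Omega\Big[\rho^\nu(f^\nu-f)-\rho^\nu w\cdot\nabla u+\sigma\Big(\frac{\nabla\pi}\rho-\nabla\rho\Big)\Big]\cdot w.
\end{multline*}
We have $D(u^\nu):D(w)\ge-|D(u)|^2/4$ and $u^\nu\cdot w\ge-|u|^2/4$. By \eqref{holder} and $\rho^\nu\ge\rho_*$, the last integral over $\Omega$ is at most $C\mathcal E+C\|f^\nu-f\|_q\sqrt{\mathcal E}$. Gronwall's lemma gives the result.
\end{proof}

If $\nu\alpha_\nu$ does not tend to zero, Theorem \ref{main} applies along a subsequence. We obtain the exact threshold.

\begin{corollary}\label{threshold}
Let $2\le p<3$ and $\alpha_\nu\in[0,\infty]$. The following are equivalent.
\begin{enumerate}
\item[a)] $\nu\alpha_\nu\to0$ as $\nu\to0$.
\item[b)] For every Euler solution and every family as in Definition \ref{conv}, $u^\nu\to u$ in $L^\infty(0,T;L^2(\Omega))$.
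\end{enumerate}
\end{corollary}

\section{A stationary wall layer with non-vanishing drag}\label{s3}

In this section we construct a steady flow that receives momentum at a small height $h$ and delivers it to the wall $z=0$. Constants denoted by $C$ depend only on $p$ and $\beta$.

Since $p<3$, we can fix $b$ and then $\lambda$ such that
\begin{equation}\label{expo}
\frac{p+1}{4p}<b<\frac1p,\qquad\varsigma:=2b-1+\frac1q>0,\qquad2<\lambda<4,\qquad\lambda^{2+\varsigma}>16.
\end{equation}
Let $0<h<1/40$ and let $K$ be a positive multiple of $8$. Put
\[
\kappa=\frac1{hK^2},\qquad\frac1\epsilon=\Big\lceil\sqrt{\kappa/\nu}\,\Big\rceil,\qquad\kappa_\nu=\frac\nu{\epsilon^2}.
\]
Then $\kappa_\nu\to\kappa$ as $\nu\to0$, and $\kappa\le\kappa_\nu\le2\kappa$ for small $\nu$. A function of $(\theta,z)\in\T\times(0,1)$ is regarded as a function on $\Omega$ through $\theta=y/\epsilon$. This identification preserves the Lebesgue norms. We use the arcs
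\[
J_+=(0,\tfrac12),\qquad J_-=(-\tfrac12,0),\qquad I=(\tfrac18,\tfrac14).
\]

The height, period, mass flux and density of the rolls of generation $n\ge0$ are
\[
z_n=h\lambda^{-n},\qquad d_n=\frac{2^{-n}}K,\qquad A_n=\Big(\frac4\lambda\Big)^n,\qquad M_n=z_n^{-b}.
\]
They satisfy
\begin{equation}\label{balance}
\kappa/d_n^2=A_n/z_n.
\end{equation}
Let $N$ be defined by $z_{N+1}<\nu\le z_N$. We take $\nu$ so small that $N\geq1$.

Fix a cutoff $\zeta$ with compact support in $(\lambda^{-2},1)$, monotone on each side of $1/\lambda$, such that $\zeta(s)^2+\zeta(s/\lambda)^2=1$ on $[1/\lambda,1]$. Set $\zeta_n(z)=\zeta(z/z_n)$. Since $\zeta=1$ near $1/\lambda$, we can fix $z_1<z'<z''<h$ such that $\zeta_0=1$ in a neighborhood of $[z_1,z'']$. Fix also $\omega\in C^\infty(\T)$, supported in $(\frac15,\frac13)$, with $\int_\T(\omega')^2=1$. Define
\[
\Psi_n=A_nd_n\,\zeta_n(z)\,\omega(\theta/d_n)\,\mathbf 1_I(\theta),\qquad\Psi=\sum_{n=0}^N\Psi_n,\qquad m=(m_\theta,m_z)=(-\partial_z\Psi,\partial_\theta\Psi).
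\]
Each $\Psi_n$ is smooth, because $I$ is a union of periods $[jd_n,(j+1)d_n]$. The supports of the $\Psi_n$ are pairwise disjoint. Indeed, only consecutive generations overlap in $z$, and $s$ and $2s$ never both lie in $\supp\omega$.

The density is
\[
\varrho=\left\{
\begin{array}{ll}
M_0&\mbox{on }\supp\Psi_0\cup\big(J_+\times(z_1,h)\big),\\
M_n&\mbox{on }\supp\Psi_n,\quad1\le n\le N,\\
1&\mbox{elsewhere.}
\end{array}\right.
\]
For $z>z_1$ it is constant on each of the four rectangles $J_\pm\times(z_1,h)$ and $J_\pm\times(h,1)$. Moreover,
\begin{equation}\label{dens}
1\le\varrho\le\nu^{-b},\qquad\|\varrho-1\|_p^p\le\sum_nM_n^pz_n\le Ch^{1-bp}.
\end{equation}
The force per unit mass required by a pair $(u,\pi)$, with this density, is
\[
\F(u,\pi)=\partial_tu+u\cdot\nabla u+\varrho^{-1}(\nabla\pi-\nu\Delta u).
\]

\begin{proposition}\label{wall}
There is $\tau_*=\tau_*(p,\beta)>0$ with the following property. Let $0<\tau\le\tau_*$ and let $h,K$ be as above. Every sequence $\nu\to0$ with $\nu\alpha_\nu\ge\beta$ has a subsequence along which there are smooth functions $U^\nu$, $\hat U$ and $F$ of $(\theta,z)$, with $\hat U$ and $F$ independent of $\nu$, such that:
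\begin{enumerate}
\item[i)] $0\le U^\nu\le\frac12$, and $U^\nu=\hat U$ for $z\ge z'$. Also $\hat U=\frac12$ if $z\ge2h$ or $\theta\notin[\frac1{32},\frac38]$.
\item[ii)] $F$ has compact support in $(0,\frac38)\times(z'',h)$, $0\le F\le C/h$, and $\iint F\,d\theta\,dz=\tau$.
\item[iii)] $\nu\int_\T\partial_zU^\nu\,d\theta=\tau$ for $0\le z\le\nu/16$.
\item[iv)] The field $u_w=(U^\nu,\epsilon m_\theta/\varrho,m_z/\varrho)$ is smooth and satisfies the boundary conditions in \eqref{BC} at $z=0$. Moreover $|u_w|\le C$, $\dv u_w=\dv(\varrho u_w)=0$, and
\[
\limsup_{\nu\to0}\|\F(u_w,0)-\varrho^{-1}Fe_1\|_q\le C(h^\varsigma+\kappa).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The proof has four steps.

\medskip
\textbf{Step 1: The force on the rolls.} The field $v=(0,\epsilon m_\theta,m_z)/\varrho$ has the smooth stream function $\epsilon\sum_n\Psi_n/M_n$, and $\varrho v$ has the stream function $\epsilon\Psi$. Both fields are therefore solenoidal. They vanish for $z\le z_{N+2}$, and $z_{N+2}\ge\nu/16$.

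By \eqref{balance}, $(\epsilon d_n)^2\le\nu z_n/A_n\le z_n^2$. Hence, on $\supp\Psi_n$,
\[
|v|\le C\frac{A_n}{M_n},\qquad|v\cdot\nabla v|\le C\frac{A_n^2}{M_n^2z_n},\qquad\frac{\nu|\Delta v|}\varrho\le C\frac{A_n}{M_n^2}\,\frac{\kappa}{d_n^2}=C\frac{A_n^2}{M_n^2z_n}.
\]
Since $\varsigma<2b$, \eqref{expo} gives $\lambda^{1+b}>4$, so that $|v|\le C$. It also gives
\begin{equation}\label{rollforce}
\|\F(v,0)\|_q\le C\sum_nA_n^2z_n^{2b-1+1/q}=Ch^\varsigma\sum_n\big(16\lambda^{-2-\varsigma}\big)^n\le Ch^\varsigma.
\end{equation}
For any smooth $U(\theta,z)$ we have
\begin{equation}\label{split}
\F(Ue_1+v,0)=\F(v,0)+\varrho^{-1}(\mathcal L_\nu U)e_1,\qquad\mathcal L_\nu=m\cdot\nabla-\kappa_\nu\partial_\theta^2-\nu\partial_z^2,
\end{equation}
where $m\cdot\nabla=m_\theta\partial_\theta+m_z\partial_z$. Note that $\mathcal L_\nu$ does not involve the density.

\medskip
\textbf{Step 2: The streamwise velocity.} The function $\Phi=\sum_{n=0}^N\zeta_n^2$ increases from $0$ to $1$ on $[z_{N+2},z_{N+1}]$, equals $1$ on $[z_{N+1},z_1]$, and decreases to $0$ on $[z_1,h]$. Let $\varphi=-\Phi'\mathbf 1_{\{z>z_1\}}$. Then $\varphi\in C_c^\infty(z'',h)$, $0\le\varphi\le C/h$ and $\int\varphi=1$.

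Let $\Lambda=\varphi(z)\varpi(\theta)$, where $\varpi$ is a cutoff equal to $1$ on $I$ and supported in $(\frac3{32},\frac9{32})$. Consider the problem
\begin{equation}\label{elliptic}
\left\{
\begin{array}{ll}
\mathcal L_\nu U=\Lambda(1-U)&\mbox{in }\T\times(0,2h),\\
\partial_zU=2\alpha_\nu U&\mbox{at }z=0\quad(U=0\mbox{ if }\alpha_\nu=\infty),\\
\partial_zU=0&\mbox{at }z=2h.
\end{array}\right.
\end{equation}
It is linear and coercive, so it has a unique smooth solution. The maximum principle gives $0\le U\le1$. Put $\tau_\nu=\iint\Lambda(1-U)\le1$. Testing with $U$ yields
\begin{equation}\label{diss}
\kappa_\nu\|\partial_\theta U\|_2^2+\nu\|\partial_zU\|_2^2+2\beta\int_\T U(\theta,0)^2\,d\theta\le\iint\Lambda(1-U)U\le\tau_\nu.
\end{equation}
Integrating the equation over $\T\times(z,2h)$, we find
\begin{equation}\label{drag}
\nu\int_\T\partial_zU\,d\theta=\tau_\nu\qquad\mbox{for }0\le z\le z_{N+2}.
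\end{equation}

\medskip
\textbf{Step 3: Lower bound for the drag.} Let $\bar U(z)$ be the average of $U$ over $\theta\in I$. We test \eqref{elliptic} with $\Theta_n=\zeta_n(z)\omega'(\theta/d_n)\mathbf 1_I(\theta)$.

Let $U_n$ denote the average of $U$ over the period $[jd_n,(j+1)d_n]$ that contains $\theta$. On $\supp\Theta_n$ we have $m_z=A_n\Theta_n$ and $\partial_\theta U_n=0$. Since $\Theta_n$ vanishes near the ends of each period,
\[
\iint\Theta_n\,m\cdot\nabla U=A_n|I|\int\zeta_n^2\,\bar U'\,dz-\iint(U-U_n)\,m\cdot\nabla\Theta_n.
\]
Poincar\'e's inequality gives $\|U-U_n\|_2\le d_n\|\partial_\theta U\|_2$. We also have
\[
\|m\cdot\nabla\Theta_n\|_2\le CA_nz_n^{-1/2},\qquad\|\partial_\theta\Theta_n\|_2\le Cz_n^{1/2}/d_n,\qquad\|\partial_z\Theta_n\|_2\le Cz_n^{-1/2}.
\]
Using \eqref{balance}, \eqref{diss}, $z_n\ge\nu$ and $A_n\geq1$, we obtain
\[
A_n\Big|\int\zeta_n^2\,\bar U'\,dz\Big|\le C\Big(\frac{A_nd_n}{\sqrt{z_n}}+\frac{\kappa\sqrt{z_n}}{d_n}\Big)\|\partial_\theta U\|_2+\frac{C\nu}{\sqrt{z_n}}\|\partial_zU\|_2+C\tau_\nu\le C\sqrt{A_n\tau_\nu}.
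\]
The series $\sum A_n^{-1/2}$ converges because $\lambda<4$. Summing over $n$ and integrating by parts, we get $|\int\Phi'\bar U\,dz|\le C\sqrt{\tau_\nu}$.

For $z\le\nu$, \eqref{diss} gives
\[
\bar U(z)\le8\big(\|U(\cdot,0)\|_{L^2(\T)}+\sqrt\nu\,\|\partial_zU\|_2\big)\le C\sqrt{\tau_\nu}.
\]
This controls the contribution of $[z_{N+2},z_{N+1}]$ to $\int\Phi'\bar U\,dz$. Therefore $\int\varphi\,\bar U\,dz\le C\sqrt{\tau_\nu}$, and
\[
1=\int\varphi\,(1-\bar U)\,dz+\int\varphi\,\bar U\,dz\le8\tau_\nu+C\sqrt{\tau_\nu}.
\]
It follows that $\tau_\nu\ge2\tau_*$, with $\tau_*>0$ depending only on $p$ and $\beta$.

Given $\tau\le\tau_*$, put $U_\nu=(\tau/\tau_\nu)U$ and $F_\nu=\mathcal L_\nu U_\nu$. Then $0\le U_\nu\le\frac12$, $0\le F_\nu\le\Lambda$ and $\iint F_\nu=\tau$. By \eqref{drag}, $U_\nu$ satisfies iii).

\medskip
\textbf{Step 4: Making the upper part independent of $\nu$.} Pass to a subsequence such that $U_\nu\rightharpoonup U_0$ and $F_\nu\rightharpoonup F_0$ weakly-$*$ in $L^\infty$. On each compact subset of $\{z>0\}$, the field $m$ is independent of $\nu$ for small $\nu$. Thus $\mathcal L_0U_0=F_0$ in $\T\times(0,2h)$, where $\mathcal L_0=m\cdot\nabla-\kappa\partial_\theta^2$.

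In the strip $\mathcal S=\T\times(z_1,z')$ we have $m=(0,m_z(\theta))$ and $F_\nu=0$. We claim that
\begin{equation}\label{strong}
\nu\partial_zU_\nu\to0\quad\mbox{and}\quad m_zU_\nu\to m_zU_0\qquad\mbox{in }L^q(\mathcal S).
\end{equation}
The first limit holds in $L^2$ by \eqref{diss}.For the second, write the equation as $\partial_z(m_zU_\nu-\nu\partial_zU_\nu)=\kappa_\nu\partial_\theta^2U_\nu$. Each Fourier coefficient in $\theta$ of $m_zU_\nu-\nu\partial_zU_\nu$ is then bounded in $H^1(z_1,z')$. Hence each Fourier coefficient of $m_zU_\nu$ converges strongly in $L^2(z_1,z')$. As $\partial_\theta(m_zU_\nu)$ is bounded in $L^2$, the second limit also holds in $L^2$.

Finally, both sequences are bounded in $L^\infty(\mathcal S)$. For the first one, this is the interior gradient estimate for $\nu\Delta_{y,z}U_\nu=m_z\partial_zU_\nu$ on discs of radius $\nu$. Interpolation proves \eqref{strong}.

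Let $\tilde U$ and $F$ be the mollifications of $U_0$ and $F_0$ with the same small radius. Then ii) holds. By the Friedrichs commutator lemma \cite[Lemma II.1]{DL}, we can choose the radius so that
\[
\|\tilde U-U_0\|_q+\|\mathcal L_0\tilde U-F\|_q\le\kappa\qquad\mbox{on }\T\times(z_1,\tfrac32h).
\]
On the arc complementary to $[\frac1{16},\frac5{16}]$, the function $\tilde U$ is affine in $\theta$ and has values in $[0,\frac12]$. Hence $|\partial_\theta\tilde U|\le1$ there.

Take a fixed cutoff $\chi_1(\theta)$, equal to $1$ on $[\frac1{16},\frac5{16}]$ and supported in $(\frac1{32},\frac38)$. Take cutoffs $\chi_2(z)$ and $\chi_3(z)$ such that $\chi_2$ falls from $1$ to $0$ within $(h,\frac32h)$ and $\chi_3$ rises from $0$ to $1$ within $(z_1,z')$. Define
\[
\hat U=\tfrac12+\chi_1\chi_2\big(\tilde U-\tfrac12\big)\quad(z\geq z_1),\qquad U^\nu=(1-\chi_3)U_\nu+\chi_3\hat U.
\]
Since $\chi_1\chi_2=1$ on the supports of $m$ and $F$, we have $\|\chi_3\mathcal L_0\hat U-F\|_q\le C\kappa$. Since $(1-\chi_3)F_\nu=0$,
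\[
\mathcal L_\nu U^\nu=\chi_3\mathcal L_\nu\hat U+\chi_3'\,m_z(\tilde U-U_\nu)-\nu\big(2\chi_3'\partial_z+\chi_3''\big)(\hat U-U_\nu).
\]
Now \eqref{strong} gives $\limsup\|\mathcal L_\nu U^\nu-F\|_q\le C\kappa$. Together with \eqref{rollforce} and \eqref{split}, this proves iv). Properties i) and iii) hold by construction.
\end{proof}

\section{Control of parallel flows by small forces}\label{s4}

This section concerns an ideal fluid of constant density in a slab $\T^2\times J$, where $J$ is a bounded open interval. Points are written $(\xi,\theta)$. A \emph{parallel flow} is a field that depends only on $\theta$ and has no component in the direction of $\theta$. We identify it with a function $J\to\R^2$. Smooth parallel flows are steady Euler solutions with zero pressure.

\begin{proposition}\label{control}
Let $w^-,w^+\in L^q(J;\R^2)$ be non-constant and satisfy
\[
\int_Jw^-=\int_Jw^+,\qquad\int_J|w^-|^2=\int_J|w^+|^2.
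\]
For every $\eta>0$ and all sufficiently large $S_0$, there are a smooth solenoidal field $v$ and a smooth function $\Pi$, with compact support in $[0,S_0]\times\T^2\times J$, such that $\int_{\T^2\times J}v(s)=\int_Jw^-$ for all $s$ and
\[
\|v(0)-w^-\|_q+\|v(S_0)-w^+\|_q+\int_0^{S_0}\|\partial_sv+v\cdot\nabla v+\nabla\Pi\|_q\,ds<\eta.
\]
\end{proposition}

To prove it, we first treat step functions. Fix intervals $J''\Subset J'\Subset J$. A \emph{path} is a pair $(v,\Pi)$, with $\dv v=0$ and compact support in $\T^2\times J'$, which is smooth except for finitely many jumps in time. Its \emph{cost} is
\begin{equation}\label{cost0}
\int\|\partial_sv+v\cdot\nabla v+\nabla\Pi\|_q\,ds+\sum_{\rm jumps}\|v(s+)-v(s-)\|_q.
\end{equation}
Convolution in time with a narrow kernel removes the jumps and increases the cost by an arbitrarily small amount. Indeed, it commutes with the linear terms, and the error in $v\cdot\nabla v$ tends to zero in $L^1_sL^q$.

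We write $w\rightsquigarrow w'$ if there are paths of arbitrarily small cost that start and end at smooth parallel flows arbitrarily close in $L^q$ to $w$ and $w'$, respectively. This relation is transitive and closed in $L^q\times L^q$.

Divide $J''$ into $l$ intervals of equal length. Denote by $(w_1,\dots,w_l)$ the parallel flow with these values on the subintervals and with the value zero elsewhere.

\begin{lemma}\label{exchange}
Let $e\in\R^2$ be a unit vector and let $1\le i<l$. Let $w'$ be obtained from $w=(w_1,\dots,w_l)$ by exchanging the components of $w_i$ and $w_{i+1}$ along $e^\perp$. Then $w\rightsquigarrow w'$.
\end{lemma}

\begin{proof}
Since the relation is closed, we may assume that $e=k/|k|$ with $k\in\mathbb Z^2\setminus\{0\}$. We use fields that depend only on $r=e\cdot\xi$ and $\theta$, with period $1/|k|$ in $r$. The component along $e^\perp$ is then a passive scalar. It costs nothing as long as it is transported by the planar field formed by the other two components.

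\medskip
\textbf{Step 1: Preparation.} Let $L$ be the interval formed by the two layers. Approximate $w$ in $L^q$ by $Ue+Ve^\perp$, with $U,V\in C_c^\infty(J')$ and $U'\ne0$ on $\overline L$.

There is $H\in C_c^\infty(\T\times L)$, a function of $(\vartheta,\theta)$, such that the time-one map $\mathcal T$ of the field $(\partial_\theta H,-\partial_\vartheta H)$ exchanges the two halves of $\T\times L$ outside a set of arbitrarily small measure. To see this, fill most of the rectangle $(0,1)\times L$ with smooth homothetic convex curves that are symmetric about its center. Let $H$ be half of the enclosed area, plus a constant, modified near the center and near the outermost curve. The unmodified orbits have period $2$. On them, $\mathcal T$ is the reflection through the center.

Thus $V\circ\mathcal T^{-1}$ is close in $L^q$ to $w'\cdot e^\perp$. It remains to apply $\mathcal T$ to the passive scalar, at small cost, without changing $U$.

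\medskip
\textbf{Step 2: One wave.} Let $S\ge1$, $1/\delta\in\mathbb N$ and $\mu\in|k|\mathbb N$. For $|s|\le S$ put
\[
\vartheta=\mu\big(r-sU(\theta)\big),\qquad\gamma(s,\theta)=\frac{c(\theta)}{1+s^2U'(\theta)^2},\qquad c=\frac{|U'|}{2\arctan(S|U'|)}.
\]
The last two functions are used only on $\overline L$. There $\int_{-S}^S\gamma\,ds=1$, and $c$ is bounded independently of $S$. In the coordinates $(r,\theta)$, consider the planar field
\begin{align*}
v&=(U,0)+(\partial_\theta,-\partial_r)\big[\delta\mu^{-1}\gamma\,H(\vartheta,\theta)\big]\\
&=(U,0)-\delta\gamma H_\vartheta\,(sU',1)+\delta\mu^{-1}(\gamma H)_\theta\,(1,0),
\end{align*}
where subscripts denote derivatives in the variables $(s,\vartheta,\theta)$. Its trajectories satisfy exactly
\begin{equation}\label{ham}
\dot\vartheta=\delta(\gamma H)_\theta,\qquad\dot\theta=-\delta\gamma H_\vartheta.
\end{equation}
Below, constants in $O_S(\cdot)$ may depend on $S$, $U$ and $H$, but not on $\delta$ or $\mu$. Differentiating $v$ along \eqref{ham}, we find
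\begin{align*}
\partial_sv+v\cdot\nabla v&=-\delta H_\vartheta\big[2\gamma U'(1,0)+\gamma_s(sU',1)\big]+O_S(\delta^2+\delta/\mu)\\
&=-\frac{2\delta\gamma U'H_\vartheta}{1+s^2U'^2}\,(1,-sU')+O_S(\delta^2+\delta/\mu).
\end{align*}
Since $\nabla\vartheta=\mu(1,-sU')$, the pressure
\[
\Pi=\frac{2\delta\gamma U'H}{\mu\,(1+s^2U'^2)}
\]
cancels the main term, up to $O_S(\delta/\mu)$.

At $s=\pm S$ we have $|v-(U,0)|\le C\delta/S+O_S(\delta/\mu)$, with $C$ independent of $S$. We create and remove the wave by jumps at these times. The whole operation costs at most
\begin{equation}\label{onewave}
C\delta/S+O_S(\delta^2+\delta/\mu).
\end{equation}
In the variables $(\vartheta,\theta)$, the wave transports the scalar by the flow map $\mathcal T_\delta$ of \eqref{ham} from $-S$ to $S$. This map is independent of $\mu$. By the normalization of $\gamma$,
\begin{equation}\label{eulerscheme}
\mathcal T_\delta=\mathrm{id}+\delta\,(H_\theta,-H_\vartheta)+O_S(\delta^2).
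\end{equation}

\medskip
\textbf{Step 3: Restoring the phase.} After a wave, the scalar is a smooth function of $(\mu(r-SU),\theta)$, independent of the first argument for $\theta\notin L$. Before the next wave we want it to be the same function of $(\mu(r+SU),\theta)$.

For $S'$ large, choose $\tilde U\in C_c^\infty(J')$ with $|\tilde U-U|\le1/S'$ and
\[
S'\tilde U+2SU\in|k|^{-1}\mathbb Z
\]
on $L$, outside a set of arbitrarily small measure. Jump to the steady planar field $(\tilde U,0)$, wait for a time $S'$, and jump back. This produces the required translation outside the exceptional set. The scalar is bounded, so the error on that set can be removed by a jump of small $L^q$ norm. Hence this step has arbitrarily small cost.

\medskip
\textbf{Step 4: Iteration.} Repeat Steps 2 and 3 a total of $1/\delta$ times. By \eqref{onewave}, the cost can be kept below $C/S+O_S(\delta+1/\mu)$. By \eqref{eulerscheme}, the iterate $\mathcal T_\delta^{1/\delta}$ converges uniformly to $\mathcal T$ as $\delta\to0$. Choose first $S$ large, and then $\delta$ and $1/\mu$ small. The final field is close to $w'$ in $L^q$, and one more small jump makes it a smooth parallel flow.
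\end{proof}

\subsection*{Proof of Proposition \ref{control}}
Identify $\R^2$ with $\mathbb C$. The exchange in Lemma \ref{exchange} keeps $w_i+w_{i+1}$ fixed and reflects $w_i-w_{i+1}$ in an arbitrary line. Two reflections give an arbitrary rotation of the difference. The rotation by the angle $\pi$ transposes the two layers, so the same operations are available for any pair of layers $i\neq j$.

Consequently, $w\rightsquigarrow\exp(\sqrt{-1}\,t\mathsf P_{ij})w$ for all $w\in\mathbb C^l$ and $t\in\R$. Here $\mathsf P_{ij}$ is the orthogonal projection onto the line spanned by the difference of the $i$-th and $j$-th basis vectors.

The $l(l-1)/2$ matrices $\mathsf P_{ij}$, $i<j$, are linearly independent. They therefore span the real symmetric operators on the hyperplane $\{\sum w_i=0\}$. Their commutators span the real antisymmetric operators. Hence these one-parameter groups generate the whole unitary group of the complex hyperplane, which is transitive on spheres. It follows that $w\rightsquigarrow w'$ whenever
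\[
\sum w_i=\sum w_i',\qquad\sum|w_i|^2=\sum|w_i'|^2.
\]

Now take $J''$ close to $J$ and $l$ large, and approximate $w^\pm$ in $L^q$ by step functions. After adding small constants on $J''$, both approximations have the integral $\int_Jw^-$. Since $w^+$ is not constant, we can also make their $L^2$ norms equal. For this we multiply the deviation of the second one from its mean on $J''$ by a factor close to $1$.

Join the two step functions by a path of small cost. Extend it by its steady end states, to any larger duration, and smooth it in time. The vector $c(s)=\int_Jw^--\int v(s)$ has no component in the direction of $\theta$. Its size and its total variation tend to zero with the cost and the initial error.

Finally, add to $v$ the parallel flow $c(s)\omega_0(\theta)$, where $\omega_0\in C_c^\infty(J\setminus\overline{J'})$ is fixed and has integral one. This flow does not interact with $v$. It makes the integral constant, at small additional cost. \qed

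\section{Solutions that separate from the Euler flow}\label{s5}

It remains to supply the force $F$ of Proposition \ref{wall} from the momentum of the stream. All the fields that we add to $u_w$ vanish for $z\le z'$.

A \emph{profile} is a smooth field $Z=Z_1e_1+Z_3e_3$, depending on $(t,\theta,z)\in[0,T]\times\T\times[z',1]$ but not on $\nu$, such that
\[
\int_{J_+}Z_3\,d\theta=\int_{J_-}Z_3\,d\theta=0,\qquad Z_3=0\quad\mbox{for }\theta\in J_+,\ z=h.
\]
We associate with it the velocity
\[
Z^\epsilon=(Z_1,\epsilon Y,Z_3),\qquad Y=Y[Z]=-\int_0^\theta\partial_zZ_3\,d\theta'.
\]
This field is solenoidal. It is tangent to the surfaces across which $\varrho$ jumps, so $\dv(\varrho Z^\epsilon)=0$. For a smooth pressure $P(t,z)$ we have, uniformly as $\nu\to0$,
\begin{equation}\label{twoscale}
\F(Z^\epsilon,P)=\partial_tZ+Y\partial_\theta Z+Z_3\partial_zZ+\varrho^{-1}\big(\partial_zP\,e_3-\kappa\,\partial_\theta^2Z\big)+o(1).
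\end{equation}
For $z\ge z'$, the wall flow is $u_w=Z_w^\epsilon$, with $Z_w=\hat Ue_1+M_0^{-1}m_ze_3$.

We shall first find a profile whose force, up to a small error, has zero mean and does no work on each of the arcs $J_\pm$, at every height. Proposition \ref{control} will then allow us to remove such a force.

\subsection*{Proof of Theorem \ref{main}}
Set
\[
\tau=\min\Big\{\tau_*,\frac1{48},\frac1{20T}\Big\}.
\]
Let $\eta>0$. We will choose $h$ small and then $K$ large, both in terms of $\eta$. We start from an arbitrary sequence $\nu\to0$ and work along the subsequence given by Proposition \ref{wall}. All further parameters are fixed before $\nu\to0$. Constants $C_h$ may depend on $h$, $p$, $\beta$ and $T$, but not on $K$ or on the subsequence. We divide the argument into six steps.

\medskip
\textbf{Step 1: Mean velocity, momentum flux and energy.} Fix a non-increasing cutoff $\phi$ with $\phi=1$ on $(-\infty,\frac12]$, $\phi=0$ on $[\frac32,\infty)$ and $\int_0^\infty\phi=1$. Put
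\[
\ell(t)=4h+2\tau t,\qquad V(t,z)=\Big(1-\frac12\phi\Big(\frac z{\ell(t)}\Big)\Big)\Big(1-\phi\Big(\frac{1-z}h\Big)\Big).
\]
Our choice of $\tau$ and $h<1/40$ give $\frac92\ell(t)<1-2h$. We have $V=\frac12$ for $z\le2h$, $V=0$ near $z=1$, and $\int_0^1\partial_tV\,dz=-\tau$.

With $\bar F=\int_\T F\,d\theta$, define the downward flux of momentum
\[
R(t,z)=\int_0^z(\bar F+\partial_tV)\,dz_* .
\]
Since $\bar F\ge0$ is supported below $h$, and $\partial_tV\le0$ is supported above $2h$, we have $0\le R\le\tau$ and $\supp R(t)\subset[z'',\frac32\ell]$. Integration by parts on $[2h,\frac32\ell]$ gives the rate at which energy is released:
\begin{equation}\label{prod}
\int_0^1R\,\partial_zV\,dz=\frac\tau2-\frac12\frac d{dt}\int_0^1(V-1)^2dz=\frac\tau2-\frac\tau4\int_0^\infty\phi^2=:c_1\tau,\qquad c_1\ge\frac14.
\end{equation}

Let $\chi_0(z)$ be a cutoff that rises from $0$ to $1$ within $(z',z'')$, and let $\chi(t,z)=\chi_0(z)\phi(z/(3\ell(t)))$. Then $\chi=1$ on $\supp R$ and $\int\chi^2dz\le3\ell$.

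Let $\chi_*\in C_c^\infty(z',1-2h)$ be a cutoff equal to $1$ on an open interval that contains $\supp\chi(t)$ for every $t$. We take it such that $\mathcal O=\{\chi_*>0\}$ is an interval. Define $a\ge0$ and $j$ by
\[
a^2=(h+c_1\tau t)\frac{\chi^2}{\int\chi^2dz}+h^2\chi_*^2,\qquad j=\int_0^z\big(R\,\partial_zV-\partial_t(a^2)\big)\,dz_* .
\]
They will be the amplitude and the energy flux of the oscillations. Both are smooth. By \eqref{prod}, $j$ is supported where $\chi_*=1$. Neither function depends on $K$ or $F$, because $\partial_zV=0$ for $z\le2h$. On $\supp R$ we have
\begin{equation}\label{room}
a^2\ge\frac{h+\tau t/4}{12h+6\tau t}\ge\frac1{24}\ge2R.
\end{equation}

\medskip
\textbf{Step 2: The oscillations.} Fix $L_0>4\sup|j/a^3|$. Here and below, quotients are extended by zero outside the support of the numerator.

Choose $g\in C_c^\infty(J_-)$, odd about the midpoint of $J_-$, with $\int g^2=1$ and $g=\pm L_0$ on two small intervals $I_\pm$. Choose $g_\pm\in C_c^\infty(I_\pm)$ and $g_0\in C_c^\infty(\frac38,\frac12)$, each with integral zero and $L^2$ norm one. Put
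\[
k=\frac R{a^2},\qquad k_\pm=\Big(\frac{1-k^2}2\pm\frac j{L_0a^3}\Big)^{1/2},\qquad W=a\big[(k_+g_++k_-g_--kg)\,e_1+g\,e_3\big].
\]
By \eqref{room}, the functions $k_\pm$ are smooth and positive. Since $g$ is constant on $I_\pm$ and $\int g^3=0$, integration in $\theta$ gives
\begin{equation}\label{moments}
\int W=0,\quad\int W_1W_3=-R,\quad\int W_3^2=\frac12\int|W|^2=a^2,\quad\frac12\int|W|^2W_3=j.
\end{equation}

In $J_+$, momentum will be received at velocity $\frac12$ and delivered at velocity $\hat U\le\frac12$. The surplus energy is stored in an oscillation of amplitude
\[
B(t,z)=\Big(h^2\chi_*^2+\frac{2t}{M_0}\int_\T F\,\big(\tfrac12-\hat U\big)\,d\theta\Big)^{1/2}.
\]
This function is smooth. Define
\[
X=\big(V-\tfrac12+Bg_0\big)e_1+W,\qquad Z^0=Z_w+X,\qquad P=-a^2,
\]
and
\[
\mathcal N=\partial_tX+Y[X]\,\partial_\theta X+X_3\,\partial_zX+\varrho^{-1}\big(Fe_1+\partial_zP\,e_3\big).
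\]
The field $\mathcal N$ vanishes for $z\notin\mathcal O$.

On the support of $X^\epsilon$ we have $u_w=\frac12e_1$, so there are no interaction terms between $u_w$ and $X^\epsilon$. Moreover $|\partial_\theta^2X|\le C_h$. Proposition \ref{wall} and \eqref{twoscale} give
\begin{equation}\label{res0}
\limsup_{\nu\to0}\,\sup_t\|\F(u_w+X^\epsilon,P)-\mathcal N\|_q\le Ch^\varsigma+C_h\kappa.
\end{equation}

At $t=0$, the oscillations $W$ and $Bg_0$ have energy at most $Ch$. Up to $O(\epsilon)$, the rest of $u_w+X^\epsilon-e_1$ is bounded by $C$ and supported in a set of mass at most $Ch^{1-b}$. Together with \eqref{dens}, this yields
\begin{equation}\label{init}
\limsup_{\nu\to0}\Big(\|\varrho-1\|_p+\|\sqrt\varrho\,(u_w+X^\epsilon(0)-e_1)\|_2\Big)\le Ch^{\frac1p-b}+Ch^{\frac{1-b}2}.
\end{equation}
We now fix $h<\eta$, and then $K$, so that the right-hand sides of \eqref{res0} and \eqref{init} are smaller than $\eta$.

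Let $G=(\bar F+\frac12\partial_tV)e_1+\frac12\partial_zP\,e_3$. We claim that, for $z\in\mathcal O\setminus\{h\}$,
\begin{equation}\label{ident}
\int_{J_\pm}\varrho\,\mathcal N\,d\theta=\pm G,\qquad\int_{J_\pm}\mathcal N\cdot(Z^0-Ve_1)\,d\theta=0.
\end{equation}

On $J_-$ we have $\varrho=1$, $F=0$ and $Z^0-Ve_1=W$. Using $\partial_\theta Y[X]+\partial_zW_3=0$ and \eqref{moments}, we obtain
\begin{align*}
\int_{J_-}\mathcal N\,d\theta&=\big(\tfrac12\partial_tV-\partial_zR\big)e_1+\big(\partial_z(a^2)+\tfrac12\partial_zP\big)e_3=-G,\\
\int_{J_-}\mathcal N\cdot W\,d\theta&=\partial_t(a^2)-R\,\partial_zV+\partial_zj=0.
\end{align*}

On $J_+$ we have
\[
\mathcal N=(\partial_tV+\partial_tB\,g_0+\varrho^{-1}F)e_1+\varrho^{-1}\partial_zP\,e_3.
\]
Wherever $\partial_tV\ne0$ we have $\varrho=1$ and $\hat U=\frac12$. The first identity in \eqref{ident} follows. Since $\int_{J_+}m_z\,d\theta=0$, the second integral in \eqref{ident} equals
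\[
B\,\partial_tB+M_0^{-1}\int_{J_+}F\,\big(\hat U-\tfrac12\big)\,d\theta=0.
\]

\medskip
\textbf{Step 3: Viscous transfer between the two arcs.} Choose a cutoff $\chi^\sharp\in C_c^\infty(\mathcal O\setminus\{h\})$ such that $\sup_t\|(1-\chi^\sharp)\mathcal N\|_q<\eta$. Let $\mathcal K\subset\mathcal O\setminus\{h\}$ be a union of two compact intervals that contains its support.

Fix an odd function $\Gamma\in C_c^\infty(-1,1)$ with $\Gamma'(0)=-1$ and $\int_0^1\Gamma=0$. For small $\sigma>0$ define
\[
\Xi=\kappa^{-1}\chi^\sharp G\,\sigma\,\Gamma(\theta/\sigma),\qquad Z=Z^0+\Xi,\qquad\bar u=u_w+(X+\Xi)^\epsilon.
\]
The profile $\Xi$ is $O(\sigma)$, and $Y[\Xi]$ is $O(\sigma^2)$. Both are supported in $|\theta|<\sigma$, where $Z^0=Ve_1$ and $Y[Z^0]=0$. Hence, up to $O(\sigma)$, the addition of $\Xi$ changes only the viscous term in \eqref{twoscale}. We therefore consider
\[
\mathcal N^\sharp=\chi^\sharp\big(\mathcal N-\varrho^{-1}G\,\sigma^{-1}\Gamma''(\theta/\sigma)\big).
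\]
We have $\int_{J_\pm}\sigma^{-1}\Gamma''(\theta/\sigma)\,d\theta=\pm1$, and $\varrho$ is independent of $\theta$ on each arc. So \eqref{ident} gives
\[
\int_{J_\pm}\mathcal N^\sharp\,d\theta=0,\qquad\int_{J_\pm}\mathcal N^\sharp\cdot Z\,d\theta=\int_{J_\pm}\mathcal N^\sharp\cdot\Xi\,d\theta=O(\sigma).
\]

Next we make both integrals vanish exactly. Multiply $\mathcal N^\sharp$ by a cutoff that vanishes in a very small neighborhood of $\theta=0$ and $\theta=\frac12$, so that it changes by $O(\sigma)$ in $L^q_\theta$, uniformly in $(t,z)$. Let $\chi^\flat(\theta)$ be a fixed cutoff, with compact support in $J_+\cup J_-$, equal to $1$ on the supports of $g$ and $g_0$.

On $[0,T]\times\mathcal K$, the amplitudes $a$ and $B$ are bounded below. Hence, on each arc, the Gram matrix of $e_1,e_3,Z$ for the weight $\chi^\flat$ has an inverse bounded uniformly in $t$, $z$ and small $\sigma$. Subtracting on each arc a combination of $\chi^\flat e_1,\chi^\flat e_3,\chi^\flat Z$ with coefficients $O(\sigma)$, we obtain a profile $\mathcal H$. It is supported in $z\in\mathcal K$ and satisfies
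\begin{equation}\label{free}
\int_{J_\pm}\mathcal H\,d\theta=0,\qquad\int_{J_\pm}\mathcal H\cdot Z\,d\theta=0.
\end{equation}
We fix $\sigma$ so small that
\begin{equation}\label{res1}
\limsup_{\nu\to0}\,\sup_t\|\F(\bar u,P)-\mathcal H\|_q\le3\eta,
\end{equation}
and that the left-hand side of \eqref{init}, computed for $\bar u$, is smaller than $2\eta$.

\medskip
\textbf{Step 4: Evolution over short intervals.} We now allow finitely many jumps in time. As in \eqref{cost0}, the cost of a pair $(u,\pi)$ is $\int\|\F(u,\pi)\|_q\,dt$ plus the sum of the $L^q$ norms of the jumps of $u$.

Let $t_i=i\delta$, where $T/\delta$ is a large integer. In this step and the next, $C_*$ depends on the objects already fixed, but not on $\delta$ or $\nu$. On $[t_i,t_{i+1})$ we take
\begin{equation}\label{slow}
u=\bar u-(t-t_i)\,\mathcal H^\epsilon,\qquad\pi=P.
\end{equation}
By \eqref{twoscale} and \eqref{res1}, the cost on this interval is at most $3\eta\delta+C_*\delta^2+o(1)$ as $\nu\to0$.

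At the end of the interval the profile is $Z^-=(Z-\delta\mathcal H)(t_{i+1})$. The next interval has to start from $Z^+=Z(t_{i+1})$. The two profiles agree for $z\notin\mathcal K$. For $z\in\mathcal K$, \eqref{free} gives, on each arc $J=J_\pm$,
\[
\int_JZ^-\,d\theta=\int_JZ^+\,d\theta,\qquad\int_J|Z^-|^2\,d\theta=\int_J|Z^+|^2\,d\theta+\delta^2\int_J|\mathcal H|^2\,d\theta.
\]
The variance of $Z^+$ on $J$ is bounded below. Multiply the deviation of $Z^-$ from its mean on $J$ by a suitable factor within $C_*\delta^2$ of one. This gives a function $\tilde Z^-$, continuous on each set $\overline J\times\mathcal K$, with $|\tilde Z^--Z^-|\le C_*\delta^2$. For every $z\in\mathcal K$, it has exactly the same integral and the same $L^2$ norm on $J$ as $Z^+$.

\medskip
\textbf{Step 5: Fast return to the reference flow.} We show that one can pass from $Z^-$ to $Z^+$ in a time $O(\epsilon)$, with cost at most $C_*\delta^2+o(1)$.

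Divide $\mathcal K$ into finitely many intervals $\mathcal K_l$, so short that $\tilde Z^-$ and $Z^+$ vary with $z$ by less than $\delta^2$ on each of them. For each $l$ and each arc $J$, freeze these two functions at a point of $\mathcal K_l$. Apply Proposition \ref{control} to them, in the fast variables
\[
\xi=(x_1/\epsilon,z/\epsilon),\qquad\theta=y/\epsilon.
\]
We obtain finitely many pairs $(v,\Pi)$, on a common time interval $[0,S_0]$. We choose them so that the sum of all their endpoint errors and costs is less than $\delta^2$.

Consider one such pair. The integral of $v$ is a constant vector $c\,e_1$, because $\int_JZ_3^+\,d\theta=0$. Fix $\omega_J\in C_c^\infty(J)$ with integral one. The field $v-c\,\omega_Je_1$ is solenoidal, has compact support in $\T^2\times J$, and has integral zero. Hence it equals $\curl\mathcal A$, with $\mathcal A$ smooth in all variables and compactly supported in $\T^2\times J$. Indeed, the only obstructions in the compactly supported cohomology of $\T^2\times J$ are the integrals of the two components parallel to the slab.

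Let $\psi_l(z)$ be a cutoff with compact support in the interior of $\mathcal K_l$. For $t=t_{i+1}-\epsilon S_0+\epsilon s$, with $0\le s\le S_0$, define
\begin{align*}
u_{l,J}&=c\,\psi_l(z)\,\omega_J(y/\epsilon)\,e_1+\epsilon\curl\big[\psi_l(z)\,\mathcal A(s,x/\epsilon)\big]=\psi_l\,v(s,x/\epsilon)+O(\epsilon),\\
\pi_{l,J}&=\varrho\,\psi_l(z)\,\Pi(s,x/\epsilon).
\end{align*}
The density is constant on the support of these fields. They are therefore smooth, and $\dv u_{l,J}=\dv(\varrho u_{l,J})=0$. As $\nu=\kappa_\nu\epsilon^2$, the viscous term is bounded, and
\[
\F(u_{l,J},\pi_{l,J})=\frac1\epsilon\Big[\psi_l\,(\partial_sv+v\cdot\nabla v+\nabla\Pi)+(\psi_l^2-\psi_l)\,v\cdot\nabla v\Big](s,x/\epsilon)+O(1).
\]
We integrate the $L^q$ norm in time, with $dt=\epsilon\,ds$, and use periodic averaging as $\epsilon\to0$. The first term in brackets contributes at most the cost of $(v,\Pi)$. The second contributes as little as we wish if $\psi_l$, chosen after $v$, equals $1$ on most of $\mathcal K_l$. The $O(1)$ term contributes $O(\epsilon)$.

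Let $\psi_*(z)$ be a cutoff that vanishes on $\mathcal K$ and equals $1$ outside a very small neighborhood of $\mathcal K$ in $\mathcal O\setminus\{h\}$. Let $u_*$ be equal to $u_w$ for $z\le z'$ and to $(\psi_*Z^+)^\epsilon$ for $z\ge z'$. Then $\F(u_*,0)$ is bounded in $L^q$, uniformly in $\nu$. On $[t_{i+1}-\epsilon S_0,t_{i+1})$ we replace \eqref{slow} by
\[
u=u_*+\sum_{l,J}u_{l,J},\qquad\pi=\sum_{l,J}\pi_{l,J}.
\]
The summands have disjoint supports, so their forces add. The field $u_*$ contributes $O(\epsilon)$ to the cost.

The jumps at the two ends of this short interval come from the difference $\tilde Z^--Z^-$, the freezing in $z$, the endpoint errors of the fields $v$, the cutoffs, and terms of size $O(\epsilon)$. If the cutoffs are sharp enough, the jumps have $L^q$ norm at most $C_*\delta^2+o(1)$. This proves the assertion of this step.

Summing over $i$, the total cost on $[0,T]$ is at most $T(3\eta+C_*\delta)+o(1)$. We fix $\delta$ so that $C_*\delta<\eta$. Then the cost is smaller than $4T\eta$ for all small $\nu$ in the subsequence.

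\medskip
\textbf{Step 6: Smoothing and conclusion.} Fix such a value of $\nu$. At all times, our velocity satisfies $\dv u=\dv(\varrho u)=0$, equals $u_w$ for $z\le z'$, and vanishes near $z=1$. Extend $(u,\pi)$ constantly outside $[0,T]$ and convolve it in time with a narrow kernel. These properties persist. As explained after \eqref{cost0}, the cost increases arbitrarily little, and the initial value changes arbitrarily little.

Call the result $(u^\nu,\pi^\nu)$. It is smooth and satisfies the boundary conditions. It solves \eqref{NS} with the stationary density $\varrho$ and the force $\F(u^\nu,\pi^\nu)$.

To make the density smooth, choose $\rho_0^\nu\in C^\infty(\overline\Omega)$ close to $\varrho$ in $L^1$, with $1\le\rho_0^\nu\le\nu^{-b}$ and $\rho_0^\nu=1$ for $z\geq2h$. Let $\rho^\nu$ be its transport by $u^\nu$, and put
\[
f^\nu=\partial_tu^\nu+u^\nu\cdot\nabla u^\nu+(\nabla\pi^\nu-\nu\Delta u^\nu)/\rho^\nu.
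\]
This gives a smooth solution of \eqref{NS}-\eqref{BC}. The difference $\rho^\nu-\varrho$ is transported by a measure-preserving flow. Its $L^r$ norms, $r<\infty$, are therefore independent of time and as small as we wish. Hence $f^\nu-\F(u^\nu,\pi^\nu)$ is as small as we wish in $L^1(0,T;L^q)$. The quantity \eqref{dnu}, computed for the Euler solution $(1,e_1)$ with $f=0$, then satisfies
\[
\mathbf d_\nu<(3+5T)\eta.
\]

Every sequence $\nu\to0$ has a subsequence along which such solutions exist. Consequently, they exist for all $\nu$ below some $\nu_0(\eta)>0$. Letting $\eta\to0$ sufficiently slowly as $\nu\to0$, we obtain a family that satisfies i). Recall that $\tau$ does not depend on $\eta$.

By Proposition \ref{wall} iii), at every time
\begin{equation}\label{stress}
\nu\int_{\T^2}\partial_zu_1^\nu\,dx_1\,dy=\tau\qquad\mbox{for }0\le z\le\nu/16.
\end{equation}
Assertion iii) follows from the Cauchy-Schwarz inequality.

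Finally, integrate the first component of the momentum equation over $\Omega\times(0,t)$. Since $u^\nu$ vanishes near $z=1$, \eqref{stress} and i) give
\[
\int_\Omega\rho^\nu u_1^\nu(t)=\int_\Omega\rho_0^\nu u_0^\nu\cdot e_1+\int_0^t\!\!\int_\Omega\rho^\nu f_1^\nu-\tau t\longrightarrow1-\tau t,
\]
uniformly in $t$. The energy inequality and \eqref{holder} show that $\|\sqrt{\rho^\nu}u^\nu(t)\|_2$ is bounded. Therefore
\[
\int_\Omega(\rho^\nu-1)|u^\nu|\le\|\rho_0^\nu-1\|_1^{1/2}\,\|\sqrt{\rho^\nu}u^\nu\|_2\longrightarrow0,
\]
uniformly in $t$. This proves ii) and completes the proof. \qed

\end{document}
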